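# The minimal Morse index of radial solutions of Hénon–Schrödinger systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lou, Weth and Zhang proved that the least Morse index $\mathfrak m(\alpha)$ of a nontrivial radial solution of a Hénon–Schrödinger system in the unit ball of $\mathbb R^N$ tends to infinity with the weight exponent $\alpha$. We prove that $\mathfrak m(\alpha)=\frac{2}{(N-1)!}(\kappa_p\alpha)^{N-1}+O(\alpha^{N-2})$, where $\kappa_p$ depends only on the degree of the nonlinearity. Without mass terms, we show that $\mathfrak m(\alpha)$ equals the index of the positive radial solution of the scalar Hénon equation, and that this index is monotone in $\alpha$ in every dimension. We also give an explicit lower bound of order $\alpha^{N-1}$ that is uniform in the masses and in the nonlinearity.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be the unit ball, and let $\alpha\ge0$, $p>2$, $d\ge1$. We consider classical solutions $U:\overline\Omega\to\mathbb R^d$ of
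$$-\Delta U+MU=|x|^\alpha\nabla F(U)\ \text{ in }\Omega,\qquad U=0\ \text{ on }\partial\Omega. \tag{P}$$
Here $M=\operatorname{diag}(\mu_1,\dots,\mu_d)$ with $\mu_i\ge0$, and $F\in C^2(\mathbb R^d)$ is positively homogeneous of degree $p$. The Morse index $m(U)$ is the index on $H^1_0(\Omega,\mathbb R^d)$ of
$$Q_U(\varphi)=\int_\Omega\big(|\nabla\varphi|^2+M\varphi\cdot\varphi-|x|^\alpha D^2F(U)\varphi\cdot\varphi\big)\,dx .$$
We study
$$\mathfrak m(\alpha)=\inf\{m(U): U\text{ is a nontrivial radial solution of (P)}\}.$$

Let $N_\ell$ be the dimension of the space of spherical harmonics of degree $\ell$, and put
$$D(k)=\sum_{0\le\ell<k}N_\ell,\qquad \overline D(k)=\sum_{0\le\ell\le k}N_\ell .$$
Both equal $\frac{2}{(N-1)!}k^{N-1}+O(k^{N-2})$ as $k\to\infty$.

Call $\alpha$ *admissible* if $(N-2)p<2(N+\alpha)$. For such $\alpha$, the Dirichlet problem for the Hénon equation $-\Delta u=|x|^\alpha|u|^{p-2}u$ has a unique positive radial solution $u_\alpha$ [Ni, NN, Na].

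### Known results

Lou, Weth and Zhang [LWZ, Theorem 1.1] proved that $\mathfrak m(\alpha)\to\infty$ when $d\le2$ and $F>0$ away from $0$. Their proof gives no rate. To my knowledge this is still the best result for systems, and also for one equation with positive mass.

More is known for the scalar equation without mass.

* Amadori and Gladiali [AG], improving on the planar result [MP], showed that a radial solution with $K$ nodal domains has index at least $1+(K-1)\overline D(1+\alpha/2)$.
* Kübler and Weth [KW] obtained, for $N\ge3$, two-term expansions as $\alpha\to\infty$ of the singular eigenvalues that determine the index.
* Da Silva and Moreira dos Santos obtained lower bounds for large $\alpha$ [SM2]. They proved that the index is monotone in $\alpha$ when $N=2$ [SM1], and for sufficiently large $\alpha$ when $N\ge3$ [SM2].
* Du [Du, Section 3] showed that $u_\alpha$ is unstable in every degree $\ell\le\frac{p-2}{2p}(N+\alpha)$.

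These results use nodal classification, uniqueness, or positivity of scalar solutions. None of these is available for (P).

### New results

Let $w$ be the positive solution of $-\Delta w=w^{p-1}$ in the unit disc with zero boundary values. Define $\kappa_p>0$ by
$$-4\kappa_p^2=\inf_{\varphi}\frac{\int\big(|\nabla\varphi|^2-(p-1)w^{p-2}\varphi^2\big)}{\int|x|^{-2}\varphi^2},$$
where $\varphi\ne0$ ranges over radial test functions on the punctured disc. Du's bound and Lemma 2 below give $\frac{p-2}{2p}<\kappa_p<\frac12$.

**Theorem A (sharp asymptotics).** *Suppose that $F$ is positive somewhere and that $\nabla F\neq0$ on $\mathbb R^d\setminus\{0\}$. There is $C=C(N,F,M)$ such that, for all large $\alpha$,*
$$D(\kappa_p\alpha-C)\le\mathfrak m(\alpha)\le D(\kappa_p\alpha+C).$$
*In particular,*
$$\mathfrak m(\alpha)=\frac{2\kappa_p^{\,N-1}}{(N-1)!}\,\alpha^{N-1}+O(\alpha^{N-2}).$$

By Euler's identity the hypothesis holds whenever $F>0$ away from $0$, so Theorem A covers both parts of the theorem of [LWZ]. The leading constant does not depend on $d$, $M$ or $F$, except through $p$. For the scalar equation without mass, Theorem A can be deduced from the works above. It is new for systems and for positive masses.

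**Theorem B (exact value without masses).** *Let $M=0$ and let $\alpha$ be admissible.*

1. *Every nontrivial radial solution $U$ either has the form $\xi u_\alpha$ with $\nabla F(\xi)=\xi$, or satisfies $m(U)\ge\overline D(1+\alpha/2)$.*
2. *If $F$ is positive somewhere, then $\mathfrak m(\alpha)=m(u_\alpha)$.*
3. *The index $m(u_\alpha)$ is nondecreasing on the whole admissible range of $\alpha$.*

**Theorem C (explicit uniform bound).** *Let $\alpha\ge N(p-2)/2$. For every $d$, $M$ and $F$, with no sign condition on $F$, every nontrivial radial solution satisfies*
$$m(U)\ge\overline D\big(c_p(N+\alpha)\big),\qquad c_p=\frac{p-2}{\sqrt{(p+2)(2p^2-3p+2)}}.$$

The error term in Theorem A has optimal order. Indeed, for $M=0$ the proofs show that $\mathfrak m$ is a step function with jumps of order $\alpha^{N-2}$. The constant $c_p$ is not claimed to be optimal.

As an example, take $F=\frac14(a_1U_1^4+a_2U_2^4)+\frac b2U_1^2U_2^2$ with $a_i>0$. Theorem A applies for every $b\ne-\sqrt{a_1a_2}$. This includes the strongly competitive range, which [LWZ] does not cover. Since $c_4=1/\sqrt{33}$ and ground states have index one, Theorem C shows that ground states are nonradial for $N=2$, $\alpha\ge4$ and for $N=3$, $\alpha\ge3$, whatever the masses and coupling constants.

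Throughout, $q=p-2$. We use the identities $\nabla F(\xi)\cdot\xi=pF(\xi)$ and $D^2F(\xi)\xi=(p-1)\nabla F(\xi)$ without comment.

## 2. Preliminaries

### Counting unstable harmonics

We use the singular eigenvalue approach of [AG]. Let $U$ be a nontrivial radial solution. Then
$$Q_U(U)=-q\int_\Omega(|\nabla U|^2+MU\cdot U)<0,$$
and $C_c^\infty(\Omega\setminus\{0\})$ is dense in $H_0^1(\Omega)$. Hence there is a unique $k(U)>0$ with
$$k(U)\big(k(U)+N-2\big)=-\inf\Big\{\frac{Q_U(\varphi)}{\int_\Omega|x|^{-2}|\varphi|^2}:\ 0\ne\varphi\in C_c^\infty(\Omega\setminus\{0\},\mathbb R^d)\text{ radial}\Big\}.$$
The *radial index* of $U$ is the index of $Q_U$ on radial functions.

**Lemma 1.** *We have $m(U)\ge D(k(U))$, with equality if the radial index is one.*

*Proof.* Take an orthogonal basis of spherical harmonics $\mathcal Y$ of mean square one. If $\mathcal Y$ has degree $\ell$ and $\varphi$ is as above, then
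$$Q_U(\varphi\mathcal Y)=Q_U(\varphi)+\ell(\ell+N-2)\int_\Omega|x|^{-2}|\varphi|^2 .$$
Different basis elements give $Q_U$-orthogonal subspaces, and the sum of these subspaces is dense. So $m(U)$ is the sum of their indices. Each of these indices is at most the radial index, and is positive exactly when $\ell<k(U)$. ∎

### Radial ground states

Suppose that $F$ is positive somewhere and that $\alpha$ is admissible. The embedding $H^1_{0,\rm rad}\subset L^p(|x|^\alpha dx)$ is then compact [Ni]. Put
$$\mathcal N(U)=\int_\Omega(|\nabla U|^2+MU\cdot U),\qquad \mathcal G(U)=p\int_\Omega|x|^\alpha F(U).$$
The quotient $\mathcal N/\mathcal G^{2/p}$ attains its minimum among radial functions with $\mathcal G>0$. A minimizer normalized by $\mathcal N=\mathcal G$ solves (P) and is called a *radial ground state*. The second variation gives $Q_U\ge0$ on the radial functions in $\ker\mathcal G'(U)$, so its radial index is one.

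By uniqueness, $u_\alpha$ is a radial ground state of the Hénon equation. Therefore
$$m(u_\alpha)=D(k(u_\alpha)).\tag{1}$$
For general (P) we need radial ground states only for large $\alpha$. They are then classical, because the radial estimate $|U|\le C|x|^{(1-N)/2}$ makes $|x|^\alpha\nabla F(U)$ bounded.

Let $\omega$ maximize $F$ on the unit sphere. We call $\xi_*=(pF(\omega))^{-1/q}\omega$ an *extremal vector*. It satisfies
$$\nabla F(\xi_*)=\xi_*,\qquad pF(v)\le|\xi_*|^{-q}|v|^p\ \ (v\in\mathbb R^d),\qquad D^2F(\xi_*)\le \mathrm{Id}+q\,\omega\otimes\omega. \tag{2}$$
The last inequality holds because the middle one is an equality at $v=\xi_*$.

### The logarithmic variable

As in [BW, LWZ], we pass to a half-line. Set
$$a=\alpha+2,\quad \varepsilon=1/a,\quad\gamma=(N-2)\varepsilon,\quad |x|=e^{\varepsilon t},\quad U=a^{2/q}W(t),\quad t\in I=(-\infty,0).$$
Admissibility means $q\gamma<2$. For radial functions, (P) becomes
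$$W''+\gamma W'-\varepsilon^2e^{2\varepsilon t}MW+e^t\nabla F(W)=0,\qquad W(0)=0. \tag{3}$$
By a solution of (3) we always mean a bounded $C^2$ solution with $W'(t)\to0$ as $t\to-\infty$. Radial solutions of (P) give such solutions.

On $L^2(I,\mathbb R^d)$ consider the self-adjoint operator with domain $H^2\cap H^1_0$
$$H_W=-\frac{d^2}{dt^2}+\frac{\gamma^2}4+\varepsilon^2e^{2\varepsilon t}M-e^tD^2F(W),$$
and put $\Lambda(W)=-\inf\operatorname{spec}H_W$. The substitution $\varphi=e^{-\gamma t/2}\Phi(t)$ turns $Q_U(\varphi)$ into a positive multiple of $\langle H_W\Phi,\Phi\rangle$, and gives
$$k(U)\big(k(U)+N-2\big)=a^2\Lambda(W). \tag{4}$$
The value $k=a/2=1+\alpha/2$ corresponds to
$$\Lambda_*:=\frac{1+2\gamma}{4}.$$

The *limit problem* is (3) with $\varepsilon=\gamma=0$. It coincides with (3) for $N=2$, $M=0$. Its positive scalar solution therefore has $\Lambda=\kappa_p^2$.

## 3. Proof of Theorem C

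In this section primes denote derivatives in $r=|x|$. For $\nu\ge0$, let $K_\nu$, $B_\nu$, $P_\nu$ be the integrals over $(0,1)$ of
$$|U'|^2,\qquad MU\cdot U,\qquad r^\alpha F(U)$$
against $r^{N-1+2\nu}dr$. For $\nu>0$ put
$$R_\nu=\int_0^1|U|^2r^{N-3+2\nu}dr,\qquad T_\nu=\nu(2\nu+N-2)R_\nu,$$
and put $T_0=0$.

Multiply the radial equation by $r^{N-1+2\nu}U$ and by $r^{N+2\nu}U'$ and integrate. This gives
$$K_\nu+B_\nu=pP_\nu+T_\nu,$$
$$\tfrac12|U'(1)|^2=(\nu+1-\tfrac N2)K_\nu-(\nu+\tfrac N2)B_\nu+(N+\alpha+2\nu)P_\nu .$$
With $A=(N+\alpha)/p$, these combine to
$$\tfrac12|U'(1)|^2=(A+1-\tfrac N2)K_\nu+(A-\tfrac N2-2\nu)B_\nu+\nu(p+2)P_\nu-(A-\nu)T_\nu. \tag{5}$$
The left side does not depend on $\nu$, and the hypothesis on $\alpha$ says that $A\ge N/2$. Comparing $\nu>0$ with $\nu=0$, we get
$$\nu(p+2)P_\nu-(A-\nu)T_\nu=(A+1-\tfrac N2)(K_0-K_\nu)+(A-\tfrac N2)(B_0-B_\nu)+2\nu B_\nu>0 .$$

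The function $r^\nu U$ may be used in the infimum defining $k=k(U)$, since its transform lies in $H^1_0(I)$. The equation gives $Q_U(r^\nu U)=|S^{N-1}|(\nu^2R_\nu-pqP_\nu)$. Hence, with $\beta=pq/(p+2)$,
$$k(k+N-2)\ge pq\frac{P_\nu}{R_\nu}-\nu^2>\beta(A-\nu)(2\nu+N-2)-\nu^2 .$$
Choose $\nu=\beta A/(1+2\beta)$ and put $k_0=\beta A/\sqrt{1+2\beta}=c_p(N+\alpha)$. The right side becomes
$$k_0^2+(N-2)k_0\frac{1+\beta}{\sqrt{1+2\beta}}\ge k_0(k_0+N-2).$$
Thus $k>k_0$, and Lemma 1 completes the proof. ∎

## 4. Proof of Theorem B, parts 1 and 2

Let $M=0$ and $0\le\gamma<2/q$. Let $u$ be the positive scalar solution in the variable $t$:
$$u''+\gamma u'+e^tu^{p-1}=0,\qquad u(0)=0,\qquad u(-\infty)>0 .$$
Since $e^{\gamma t}u'=-\int_{-\infty}^te^{(1+\gamma)\tau}u^{p-1}d\tau$, we have $u'<0$ on $(-\infty,0]$ and $u'=O(e^t)$. Set
$$X=-u'/u>0,\qquad Y=e^tu^q>0 .$$
Then
$$X'=X^2-\gamma X+Y,\qquad Y'=(1-qX)Y,\qquad \lim_{t\to-\infty}Y/X=1+\gamma. \tag{6}$$

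Consider the scalar operator $H_u=-\frac{d^2}{dt^2}+\frac{\gamma^2}4-(p-1)Y$. Since $Y$ decays exponentially and $\Lambda(u)>0$, the number $-\Lambda(u)$ is an eigenvalue. It has a positive eigenfunction $\psi$ with $\psi'(0)<0$ and $\psi'/\psi\to(\Lambda(u)+\gamma^2/4)^{1/2}$ at $-\infty$.

**Lemma 2.**

* (a) *$Y+\frac p2X^2>(1+\gamma)X$ on $I$.*
* (b) *$X'>0$, and $X$ maps $I$ onto $(0,\infty)$.*
* (c) *$\Lambda(u)<\Lambda_*$.*

Part (a) is the classical Pohozaev inequality, also used in [Du]. For (c), compare [AG].

*Proof.* (a) The function $e^{\gamma t}\big(\frac p2u'^2+e^tu^p+(1+\gamma)uu'\big)$ vanishes at $-\infty$. Its derivative is $(1-q\gamma/2)e^{\gamma t}u'^2>0$.

(b) If $X<2/q$, then (a) gives $X'>X-\frac q2X^2>0$. If $X\ge2/q$, then $X>\gamma$, and (6) gives $X'>0$. The limits of $X$ at the two ends of $I$ are $0$ and $\infty$.

(c) Differentiating the equation shows that $\chi=-e^{(\gamma-1)t/2}u'>0$ solves the differential equation $H_u\chi=-\Lambda_*\chi$. Integration by parts gives
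$$(\Lambda_*-\Lambda(u))\int_I\chi\psi=-\chi(0)\psi'(0)>0.\qquad∎$$

The next proposition replaces Sturm theory for systems. The idea is to divide by $u$ and then differentiate, as in a Darboux transformation.

**Proposition 3.** *Let $W$ solve (3) with $M=0$. Then either $W=\xi u$ with $\nabla F(\xi)=\xi$, or $\Lambda(W)>\Lambda_*$.*

*Proof.* The function $V=W/u$ is bounded, because $W(0)=0$ and $u'(0)\ne0$. Put
$$\sigma=e^{\gamma t}u^2,\qquad J=\sigma V'=e^{\gamma t}(uW'-u'W),\qquad h=(\sigma Y)^{-1/2},\qquad\Phi=hJ .$$
The equations for $u$ and $W$ give
$$h^2J'=V-\nabla F(V). \tag{7}$$
Differentiate (7), using $(h^2J')'=h\Phi''-h''\Phi$ and $V'=Yh\Phi$. We obtain
$$\Phi''-\frac{h''}h\Phi=Y\big(\mathrm{Id}-D^2F(V)\big)\Phi .$$
Since $e^tD^2F(W)=YD^2F(V)$, this says
$$H_W\Phi=-\Theta\Phi,\qquad \Theta=Y+\frac{h''}h-\frac{\gamma^2}4. \tag{8}$$
The scalar function $\Theta$ depends on neither $F$ nor $W$. From $h'/h=(pX-1-\gamma)/2$ and (6) we compute
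$$\Theta=\Lambda_*+\frac{p+2}2\Big(Y+\frac p2X^2-(1+\gamma)X\Big)+\Big(1-\frac{q\gamma}2\Big)X .$$
By Lemma 2(a), $\Theta>\Lambda_*$ on $I$.

We check that $\Phi$ belongs to the domain of $H_W$. The function $J$ vanishes at both ends of $I$, and (7) gives $J'=O(e^{(1+\gamma)t}u^p)$. Also $h=e^{-(1+\gamma)t/2}u^{-p/2}$. It follows that:

* at $-\infty$, both $\Phi$ and $\Phi'$ are $O(e^{(1+\gamma)t/2})$, and $\Theta$ is bounded;
* at $0$, $\Phi=O(|t|^{p/2+1})$, $\Phi'=O(|t|^{p/2})$ and $\Theta=O(t^{-2})$.

Together with (8), this gives $\Phi\in H^2\cap H^1_0$.

If $\Phi\not\equiv0$, then $\langle H_W\Phi,\Phi\rangle<-\Lambda_*\|\Phi\|_2^2$, so $\Lambda(W)>\Lambda_*$. If $\Phi\equiv0$, then $V$ is a constant $\xi$, and (7) gives $\nabla F(\xi)=\xi$. ∎

Part 1 of Theorem B follows from Proposition 3, (4) and Lemma 1.

For part 2, let $U$ be a nontrivial radial solution. If $U=\xi u_\alpha$, then $D^2F(\xi)\xi=(p-1)\xi$, and test functions parallel to $\xi$ show that $m(U)\ge m(u_\alpha)$. Otherwise $m(U)\ge\overline D(1+\alpha/2)\ge m(u_\alpha)$, by (1) and Lemma 2(c). Thus $\mathfrak m(\alpha)\ge m(u_\alpha)$.

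For the reverse inequality, take the solution $U=\xi_*u_\alpha$. Write $\varphi=f\omega+\varphi^\perp$ with $\varphi^\perp\cdot\omega=0$. By (2),
$$Q_U(\varphi)\ge Q_{u_\alpha}(f)+\int_\Omega\big(|\nabla\varphi^\perp|^2-|x|^\alpha u_\alpha^q|\varphi^\perp|^2\big).$$
The last integral is nonnegative, because $u_\alpha$ is a positive Dirichlet eigenfunction of $-\Delta-|x|^\alpha u_\alpha^q$ with eigenvalue zero. Hence $m(U)\le m(u_\alpha)$. ∎

## 5. Proof of Theorem B, part 3

By (1), it suffices to prove the following stronger statement.

**Proposition 4.** *The function $\alpha\mapsto k(u_\alpha)$ is strictly increasing on the admissible range.*

*Proof.* Let $n=N-2$, and use dots for derivatives in $s=\log|x|$. In this proof, $X=-\dot u_\alpha/u_\alpha$ and $Y=e^{as}u_\alpha^q$. These are $a$ and $a^2$ times the functions of Section 4. Thus
$$\dot X=X^2-nX+Y>0,\qquad\dot Y=(a-qX)Y,\qquad \lim_{s\to-\infty}Y/X=a+n .$$

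*Step 1: the orbits are ordered.* Regard $Y$ and $v=\dot X$ as functions of $X\in(0,\infty)$. Then
$$\frac{dY}{dX}=\frac{(a-qX)Y}{X^2-nX+Y}.$$
Let $\alpha_1<\alpha_2$, and use corresponding subscripts. We have $Y_2>Y_1$ for small $X$. At a first point of contact, the equation would give $dY_2/dX>dY_1/dX$, which is impossible. Therefore
$$v_2(X)>v_1(X)\quad\text{for all }X>0. \tag{9}$$

*Step 2: a Riccati variable that eliminates $Y$.* For any positive function $\phi(s)$ and any $\lambda$, put $z=\dot\phi/\phi+(p-1)X$. A direct calculation gives
$$\frac{\ddot\phi+n\dot\phi+(p-1)Y\phi-\lambda\phi}{\phi}=\dot z-\mathcal R_\lambda(X,z), \tag{10}$$
where
$$\mathcal R_\lambda(X,z)=\lambda-nz-z^2+(p-1)(2Xz-qX^2).$$

Take $k=k(u_\alpha)$, $\lambda=k(k+n)$ and $\phi=e^{-\gamma t/2}\psi$. Then both sides of (10) vanish. Moreover $z\to k$ as $s\to-\infty$, and $z\sim q/|s|\sim qX$ as $s\to0$.

We claim that $\dot z>0$. Put $T=e^{ns}\phi^2\dot z$ and $g=z-qX$. Differentiating $\dot z=\mathcal R_\lambda(X,z)$ gives
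$$\dot T=2(p-1)e^{ns}\phi^2\dot X\,g,\qquad\text{while}\qquad\dot g=\dot z-q\dot X .$$
At $-\infty$ we have $T\to0$ and $g\to k>0$, so $T>0$ near $-\infty$.

Suppose that $T$ has a first zero $s_0<0$. Then $g(s_0)\le0$ and $\dot g(s_0)<0$. So $g$ and $T$ are both negative immediately to the right of $s_0$. As long as both are negative, both decrease. Hence $\dot z<0$ on $(s_0,0)$, which contradicts $z\to+\infty$. This proves the claim.

*Step 3: comparison.* For $\alpha_1$, write $z=f(X)$. By Step 2,
$$f'>0,\qquad f'v_1=\mathcal R_{\lambda_1}(X,f),\qquad f(0+)=k_1,\qquad \lim_{X\to\infty}f(X)/X=q .$$
Define a new positive function $\phi$ by $\dot\phi/\phi=f(X_2(s))-(p-1)X_2(s)$. By (9) and (10),
$$\ddot\phi+n\dot\phi+(p-1)Y_2\phi-\lambda_1\phi=\big[f'\,(v_2-v_1)\big](X_2)\,\phi>0 .$$
At $-\infty$ we have $\dot\phi/\phi\to k_1>0$. At $0$ we have $\dot\phi/\phi\sim-1/|s|$, so $\phi=|s|^{1+o(1)}$ and $|\dot\phi|=|s|^{o(1)}$. Thus $e^{ns/2}\phi\in H_0^1(I)$. We may multiply by $e^{ns}\phi$ and integrate by parts without boundary terms, obtaining
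$$\int_Ie^{ns}\big(\dot\phi^2-(p-1)Y_2\phi^2\big)\,ds<-\lambda_1\int_Ie^{ns}\phi^2\,ds .$$
Hence $\lambda_2>\lambda_1$, that is, $k_2>k_1$. ∎

## 6. Proof of Theorem A

Fix $N$, $F$, $M$ as in the theorem, and write $\kappa=\kappa_p$. From now on $u,X,Y,\psi$ are the functions of Section 4 with $\gamma=0$. In particular,
$$u''=-Yu,\qquad-\psi''-(p-1)Y\psi=-\kappa^2\psi,\qquad \kappa^2<\tfrac14 .$$

In Lemmas 5–7, $W_j$ is the transform of a nontrivial radial solution of (P) with $\alpha=\alpha_j\to\infty$. Constants are independent of $j$. We often omit the index $j$ and discard finitely many terms.

**Lemma 5 (energy bound).** *If $\Lambda(W_j)\le1$, then*
$$\int_Ie^{\gamma_jt}|W_j'|^2\le C. \tag{11}$$

*Proof.* Let $g\in C_c^\infty(\mathbb R)$. Testing $H_W\ge-1$ with $e^{\gamma t/2}gW$ and using (3) gives
$$pq\int_Ie^{(1+\gamma)t}g^2F(W)\le\int_Ie^{\gamma t}(g^2+g'^2)|W|^2 .$$
Testing (3) with $e^{\gamma t}g^2W$ gives
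$$p\int_Ie^{(1+\gamma)t}g^2F(W)\ge\int_Ie^{\gamma t}\big(\tfrac12g^2|W'|^2-2g'^2|W|^2\big).$$
Consequently
$$\int_Ie^{\gamma t}g^2|W'|^2\le C\int_Ie^{\gamma t}(g^2+g'^2)|W|^2. \tag{12}$$

Let $b_j=\max_I e^t|W_j|^q$, attained at $t_j<0$. Suppose that $b_j\to\infty$ along a subsequence. Extend $W_j$ by zero for $t>0$, and put
$$\widetilde W_j(t)=W_j(t_j+t)/|W_j(t_j)| .$$
Then $|\widetilde W_j(t)|\le e^{-t/q}$, so (12) bounds $\widetilde W_j$ in $H^1(-1,0)$. A subsequence converges uniformly on $[-1,0]$ to a function $\widetilde W$ with $|\widetilde W(0)|=1$. On $(-1,0)$,
$$\widetilde W_j''+\gamma\widetilde W_j'-\varepsilon^2e^{2\varepsilon(t_j+t)}M\widetilde W_j+b_je^t\nabla F(\widetilde W_j)=0 .$$
Divide by $b_j$ and pass to the limit in distributions. This gives $\nabla F(\widetilde W)\equiv0$, so $\widetilde W\equiv0$ by the hypothesis on $F$. This is a contradiction.

Thus $b_j\le C$. It follows that $W$ and $(e^{\gamma t}W')'$ are uniformly bounded on $[-1,0]$, and hence $|W'(0)|\le C$. For large $\alpha$, identity (5) with $\nu=0$ gives
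$$\frac{2-q\gamma}{p}\int_Ie^{\gamma t}|W'|^2\le|W'(0)|^2 ,$$
which proves (11). ∎

We next remove the masses. Let $\mathcal I_i(r)>0$ be the regular radial solution of $\Delta\mathcal I_i=\mu_i\mathcal I_i$ with $\mathcal I_i(1)=1$. Put
$$E(t)=\operatorname{diag}\big(\mathcal I_i(e^{\varepsilon t})\big),\qquad Z=E^{-1}W .$$
Then
$$|E|+|E^{-1}|\le C,\qquad|E'|\le C\varepsilon,\qquad|E-\mathrm{Id}|\le C\varepsilon|t|, \tag{13}$$
and (3) becomes
$$(e^{\gamma t}E^2Z')'=-e^{(1+\gamma)t}E\,\nabla F(EZ),\qquad Z(0)=0,\quad Z'(-\infty)=0. \tag{14}$$

**Lemma 6 (compactness).** *Assume (11). Then $|Z_j'|\le Ce^t$ and*
$$Z_j''+e^t\nabla F(Z_j)=O\big(\varepsilon_j(1+|t|)e^t\big). \tag{15}$$
*Along a subsequence, $Z_j$ converges uniformly on $I$ to a nontrivial solution $W_\infty$ of the limit problem, and $\Lambda(W_j)\to\Lambda(W_\infty)$.*

*Proof.* By (11) and Cauchy–Schwarz, $|W(t)|^2\le C|t|e^{\gamma|t|}$. Since $\gamma\to0$, this gives $|\nabla F(W)|\le Ce^{|t|/2}$. Integrating (14) from $-\infty$ yields $|Z'|\le Ce^{t/2}$, and hence $\|Z\|_\infty\le C$.

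Using (14) again,
$$|Z'|\le C\|Z\|_\infty^{p-1}e^t .$$
This proves the derivative bound. It also gives $\|Z\|_\infty\le C\|Z\|_\infty^{p-1}$, so $\|Z\|_\infty\ge c>0$. Expanding (14) and using (13) gives (15).

The Arzelà–Ascoli theorem and the bound $|Z'|\le Ce^t$ give a subsequence that converges uniformly on $I$. Its limit is a nontrivial solution of the limit problem. Finally, $W_j$ is uniformly bounded and converges locally uniformly to $W_\infty$. So $H_{W_j}-H_{W_\infty}$ is multiplication by a matrix function that tends uniformly to zero. This proves the convergence of $\Lambda(W_j)$. ∎

The next lemma provides the rate. It requires no nondegeneracy of $W_\infty$.

**Lemma 7.** *In the situation of Lemma 6, suppose that $\Lambda(W_\infty)\le\kappa^2$. Then, along the convergent subsequence,*
$$\operatorname{dist}\big(-\kappa^2,\operatorname{spec}H_{W_j}\big)=O(\varepsilon_j).$$

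*Proof.* Since $\kappa^2<1/4$, Proposition 3 gives $W_\infty=\xi u$ with $\nabla F(\xi)=\xi\neq0$. Every eigenvalue $\theta$ of $D^2F(\xi)$ satisfies $\theta\le p-1$. Otherwise, testing with $\psi$ times a corresponding eigenvector would give $\Lambda(W_\infty)>\kappa^2$.

Put
$$\eta_j=\frac{Z_j(-\infty)}{u(-\infty)},\qquad\zeta_j=\nabla F(\eta_j)-\eta_j,\qquad R_j=Z_j-\eta_ju .$$
Then $\eta_j\to\xi$, $R(0)=R(-\infty)=0$ and $R'=O(e^t)$. By (15),
$$R''+e^t\mathcal A_j(t)R=-Yu\,\zeta+O\big(\varepsilon(1+|t|)e^t\big), \tag{16}$$
where $\mathcal A_j=\int_0^1D^2F(\eta_ju+sR_j)\,ds$ converges uniformly to $u^qD^2F(\xi)$.

Write $R(t)=\int_{-\infty}^t(t-\tau)R''(\tau)\,d\tau$ and note that $0\le t-\tau\le|\tau|$. Gronwall's inequality gives $|R|\le C(|\zeta|+\varepsilon)$. Inserting this in (16), we obtain
$$|R|+|R'|+|R''|\le C(|\zeta|+\varepsilon)e^{t/2}. \tag{17}$$

*Claim: $|\zeta_j|=O(\varepsilon_j)$.*

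Suppose instead that $|\zeta_j|/\varepsilon_j\to\infty$ along a subsequence. By (17), we may assume that $R_j/|\zeta_j|$ converges in $C^1_{\rm loc}$ and that $\zeta_j/|\zeta_j|$ converges to a unit vector. Choose an eigenvector of $D^2F(\xi)$ that is not orthogonal to this unit vector, with eigenvalue $\theta\le p-1$. Project the limit of (16) onto it and normalize. We obtain a scalar function $\rho$ with
$$\rho''+\theta Y\rho=-Yu,\qquad\rho(0)=0,\qquad|\rho|+|\rho'|\le Ce^{t/2}.$$
The function $v=u+(\theta-1)\rho$ satisfies
$$v''+\theta Yv=0,\qquad v(0)=0,\qquad v(-\infty)>0,\qquad v'(-\infty)=0 .$$
Also $\int_IYuv=-\int_Iu(\rho''+Y\rho)=0$, so $v$ changes sign. Let $t_1<t_2\le0$ be its first two zeros. Both are simple.

Now $z=u+qu'=u(1-qX)$ solves $z''+(p-1)Yz=0$. By Lemma 2(b), there is $t_*<0$ such that $z>0$ on $(-\infty,t_*)$ and $z<0$ on $(t_*,0]$. The Wronskian $\mathcal W=v'z-vz'$ satisfies
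$$\mathcal W(-\infty)=0,\qquad\mathcal W'=(p-1-\theta)Yvz .$$
There are two cases.

* If $t_1<t_*$, then $\mathcal W$ is nondecreasing on $(-\infty,t_1)$, but $\mathcal W(t_1)<0$.
* If $t_1\ge t_*$, then $\mathcal W$ is nondecreasing on $(t_1,t_2)$, but $\mathcal W(t_1)\ge0>\mathcal W(t_2)$.

Both are impossible, and the claim follows.

Since $u\ge c\min(1,|t|)$, we have $|Z|\le Cu$. The claim and (17) likewise give $|R|\le C\varepsilon u$. By (13), the function $V=W/u$ therefore satisfies
$$|V|\le C,\qquad|V-\eta|\le C\varepsilon(1+|t|).$$
By homogeneity,
$$D^2F(V)\eta-(p-1)\eta=D^2F(V)(\eta-V)+(p-1)\big(\nabla F(V)-\nabla F(\eta)+\zeta\big)=O\big(\varepsilon(1+|t|)\big).$$
Hence
$$(H_W+\kappa^2)(\psi\eta)=\psi\Big(\frac{\gamma^2}4+\varepsilon^2e^{2\varepsilon t}M\Big)\eta-Y\psi\,\big(D^2F(V)\eta-(p-1)\eta\big)$$
has $L^2$ norm $O(\varepsilon)$. Since $\eta_j\to\xi\ne0$, the spectral theorem proves the lemma. ∎

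### The lower bound

We claim that there is $C$ such that $\Lambda(W)\ge\kappa^2-C\varepsilon$ for all large $\alpha$ and all nontrivial radial solutions.

Otherwise there is a sequence with $\alpha_j\to\infty$ and $(\kappa^2-\Lambda(W_j))/\varepsilon_j\to+\infty$. Lemmas 5 and 6 apply, and the limit satisfies $\Lambda(W_\infty)\le\kappa^2$. Lemma 7 then gives $\Lambda(W_j)\ge\kappa^2-O(\varepsilon_j)$ along a subsequence, a contradiction.

By (4), $k(U)\ge\kappa\alpha-C$. Lemma 1 gives $\mathfrak m(\alpha)\ge D(\kappa\alpha-C)$.

### The upper bound

Let $W_j$ be the transforms of radial ground states, with $\alpha_j\to\infty$. Up to a common positive factor, $\mathcal N$ and $\mathcal G$ become
$$\mathcal N_\varepsilon(W)=\int_Ie^{\gamma t}\big(|W'|^2+\varepsilon^2e^{2\varepsilon t}MW\cdot W\big),\qquad\mathcal G_\varepsilon(W)=p\int_Ie^{(1+\gamma)t}F(W).$$
Let $\xi_*$ be an extremal vector. Both $\mathcal N_\varepsilon(\xi_*u)$ and $\mathcal G_\varepsilon(\xi_*u)$ tend to
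$$L=|\xi_*|^2\int_Iu'^2 ,$$
because the mass term is $O(\varepsilon)$. Since $\mathcal N_\varepsilon(W_j)=\mathcal G_\varepsilon(W_j)$, minimality gives $\mathcal N_\varepsilon(W_j)\le L+o(1)$.

So (11) holds, and Lemma 6 provides a limit $W_\infty$ along a subsequence. The limit equation and weak lower semicontinuity give
$$0<\mathcal N_0(W_\infty)=\mathcal G_0(W_\infty)\le L .$$

The function $u$ minimizes the scalar limit quotient, with minimum $S=(\int_Iu'^2)^{q/p}$. By (2),
$$\mathcal N_0(W_\infty)\ge\int_I\big(|W_\infty|'\big)^2\ge S\Big(\int_Ie^t|W_\infty|^p\Big)^{2/p}\ge L^{q/p}\,\mathcal G_0(W_\infty)^{2/p}\ge\mathcal N_0(W_\infty).$$
All four inequalities are therefore equalities. The second shows that $|W_\infty|$ is a positive multiple of $u$. The first then shows that $W_\infty$ has constant direction, and the third shows that this direction maximizes $F$ on the unit sphere. The fourth fixes the amplitude. So $W_\infty$ is an extremal vector times $u$, and (2) gives $\Lambda(W_\infty)\le\kappa^2$.

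By Lemma 7, $H_{W_j}$ has a spectral point $-\kappa^2+O(\varepsilon_j)$. The radial index is one, so the only negative spectral point is $-\Lambda(W_j)$. Hence $\Lambda(W_j)=\kappa^2+O(\varepsilon_j)$ along the subsequence.

The original sequence was arbitrary. Therefore radial ground states satisfy $|\Lambda(W)-\kappa^2|\le C\varepsilon$ for all large $\alpha$. By (4) and the equality case of Lemma 1, a radial ground state $U$ satisfies
$$\mathfrak m(\alpha)\le m(U)=D(k(U))\le D(\kappa\alpha+C).$$
This completes the proof of Theorem A. ∎
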